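# Formation of ridges and minutiae from random initial data in an anisotropic interaction model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kücken–Champod model explains fingerprints by the rearrangement of randomly placed cells under repulsive-attractive forces that depend on a stress tensor field. We prove that this rearrangement takes place. The tensor field may be inhomogeneous and may have cores and deltas. The particles start independently and uniformly, with density $n\to\infty$, in a domain that is large compared with the interaction range. We obtain an asymptotic formula for the trajectories of almost all particles through the fully nonlinear stage, which occurs at an explicit time of order $\log n$. Under a checkable condition on the forces, the particles collapse onto equidistant lines that follow the direction of smallest stress. The defects of this pattern, the minutiae, converge to the zeros of a complex Gaussian field, and their density is an explicit constant divided by $\log n$. All hypotheses are verified for the Kücken–Champod forces with their standard parameters.

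**Keywords.** Aggregation, pattern formation, fingerprints, random initial data, topological defects.

**AMS.** 35B36, 35Q92, 60G60, 70F45, 82C22

## 1. Introduction

Particles that repel each other at short distances and attract each other at long distances are a basic model of biological aggregation. In the isotropic case the force is the negative gradient of a radial potential $W$, and the particle density solves the aggregation equation
$$\partial_t\rho=\nabla\cdot(\rho\,\nabla W*\rho).$$
This is a gradient flow. Its steady states are often concentrated on curves or surfaces, and the stability of rings and spheres is studied in [2, 4, 19].

Fingerprints require anisotropic forces. Kücken and Champod [20] proposed that their ridges are laid down by Merkel cells, which start from random positions and interact in a way that depends on the stress in the skin. In the form given in [7, 9, 12], the model reads
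$$\frac{dx_j}{dt}=\frac1N\sum_{k\ne j}F(x_j-x_k,T(x_j)),\qquad F(d,T)=f_s(|d|)(s\cdot d)s+f_l(|d|)(l\cdot d)l. \tag{1.1}$$
Here $T=\chi\,s\otimes s+l\otimes l$, and $s(x)$, $l(x)$ are the orthonormal directions of smallest and largest stress. In general (1.1) is not a gradient flow. In simulations, random initial data turn into parallel ridges along $s$. These are interrupted by ridge endings and bifurcations, called *minutiae*.

The analysis of (1.1) has concentrated on steady states. For constant tensor fields they are studied in [7] and, with nonlinear diffusion, in [10]. Carrillo, Düring, Kreusser and Schönlieb [9], whose paper is our starting point, analyse the linear stability of a straight line in a constant field. Düring et al. [12] treat steady states for certain locally constant fields, and point out the lack of results on the long-time behaviour for inhomogeneous ones. These works leave open whether ridges arise from disorder at all, what selects their distance, and where the minutiae appear.

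Such questions have been answered for some other systems. Random perturbations of an unstable state produce interfaces along the nodal set of a real Gaussian field in Glauber dynamics with Kac potentials [11] and in the Allen–Cahn equation [5, 17]. For one-dimensional opinion dynamics, the distance between clusters is predicted from the most unstable mode in [16]. The closest result for deterministic particles is due to Bruno, Pasqualotto and Agazzi [6]. They show that a gradient system on a fixed circle, started from independent uniform points, follows the nonlinear evolution of the most unstable mode. The collapse of that evolution to one cluster per period is an assumption in their work.

Our purpose is to prove that (1.1) generates fingerprint patterns. We allow any tensor field with finitely many point singularities, and independent uniform initial positions of high density $n$. Let $\lambda_*$ be the largest growth rate of the uniform state and $k_*$ its wave number. We show the following.

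* Stripes appear at a deterministic time $t_*=(\log n+\log\log n)/(2\lambda_*)+O(1)$. Almost all trajectories are determined by one complex function $\Psi$, a Gabor filter of the initial configuration (Theorem 3.5).
* Shortly afterwards almost all particles satisfy
$$x_j(t)=x_j(0)-k_*^{-1}\operatorname{Arg}\Psi(x_j(0))\,l(x_j(0))+o(1).$$
They lie on lines along $s$ at distance $2\pi/k_*$. The minutiae converge to the zeros of a complex Gaussian field, and we compute their density (Theorem 4.3).
* The second statement requires the collapse of a one-dimensional profile. We give a sufficient condition for this (Proposition 5.1) and verify all assumptions for the Kücken–Champod forces (Theorem 5.2).

Gabor filtering of random seeds is an established method of fingerprint synthesis [8], and minutiae are represented as phase singularities in [21]. Here both descriptions are derived from the cell dynamics. Our results cover times up to $t_*+c_0\log t_*$. We make no claim that the pattern is then stationary; for the Kücken–Champod forces, simulations indicate that it is not [7, 12].

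Three arguments replace the missing energy. A pointwise inequality shows that no tensor field, however rough, produces a growth rate above $\lambda_*$. A local mass bound in the spirit of Fritz and Dobrushin [14] confines the influence of the singularities. Finally, an entropy estimate controls the one-dimensional collapse.

Section 2 contains the model and the assumptions. In Section 3 we follow the particles through the instability. Section 4 treats line patterns and minutiae, and Section 5 particular forces.

## 2. Description of the model

We measure lengths in units of the interaction range and place $N=nL^2$ particles on a torus of side $L$. Their periodic empirical measure
$$\rho_t=\frac1n\sum_{j=1}^N\sum_{q\in L\mathbb Z^2}\delta_{x_j(t)+q}$$
has mean density one. With $F_\alpha(d)=f_\alpha(|d|)d$ for $\alpha\in\{l,s\}$ and $P=l\otimes l$, the equations of motion are
$$\frac{dx_j}{dt}=P(x_j)\,(F_l*\rho_t)(x_j)+(I-P(x_j))\,(F_s*\rho_t)(x_j). \tag{2.1}$$
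After rescaling space and time, this is (1.1) on the unit torus with periodised forces of range $1/L$.

**Assumption 2.1.** *We have $P(x)=\bar P(x/L)$ for a fixed $\mathbb Z^2$-periodic field $\bar P$ of rank-one orthogonal projections. Outside a periodic set $\bar\Sigma$ with finitely many points per cell, $\bar P$ is locally Lipschitz and $|\nabla\bar P|\le C/\operatorname{dist}(\cdot,\bar\Sigma)$.*

We may suppose that $\bar\Sigma\neq\emptyset$, and we put $\Sigma=L\bar\Sigma$. Then
$$|P(x)-P(x_0)|\le C|x-x_0|/\operatorname{dist}(x_0,\Sigma). \tag{2.2}$$
The vector $l$ is only defined up to sign. Hence the cores, deltas and whorls of the usual orientation models [18] are allowed.

While a particle is in $\Sigma$, we let $P(x_j)$ be any symmetric matrix between $0$ and $I$ that depends measurably on time. Global solutions then exist [13]. Our results hold for any choice of solution.

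We write $\hat g(k)=\int g(x)e^{-ik\cdot x}dx$ and define the growth rates $\lambda_\alpha$ by
$$\lambda_\alpha(|k|)=-\widehat{\nabla\cdot F_\alpha}(k),\qquad\text{so that}\qquad \hat F_\alpha(k)=i\lambda_\alpha(|k|)\,k/|k|^2 .$$

**Assumption 2.2.** *The forces $F_l,F_s$ are $C^{1,1}$, with $|F_\alpha|+|\nabla F_\alpha|+|\nabla^2F_\alpha|\le Ce^{-c|d|}$. The function $\lambda_l$ attains its maximum $\lambda_*>0$ at a single point $k_*>0$, where $\lambda_l''(k_*)<0$. Moreover $\sup\lambda_s<\lambda_*$.*

Since the forces are odd, the uniform density is stationary for every tensor field. If $l\equiv e_1$, its Fourier mode $k$ grows at the rate
$$\lambda(k)=\frac{k_1^2\lambda_l(|k|)+k_2^2\lambda_s(|k|)}{|k|^2}.$$
This function tends to zero at infinity and is maximal exactly at $\pm k_*e_1$. Near $k_*e_1$,
$$\lambda(k_*e_1+\kappa)=\lambda_*-D_l\kappa_1^2-D_s\kappa_2^2+O(|\kappa|^3),\qquad D_l=-\frac{\lambda_l''(k_*)}2,\quad D_s=\frac{\lambda_*-\lambda_s(k_*)}{k_*^2}. \tag{2.3}$$
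We put $D=\sqrt{D_lD_s}$ and define $t_*$ as the large solution of
$$e^{2\lambda_*t_*}=8\pi D\,n\,t_* . \tag{2.4}$$
We also write
$$E(t)=e^{\lambda_*(t-t_*)},\qquad M=\log t_* .$$

**Assumption 2.3.** *The initial positions are independent and uniformly distributed. We let $n\to\infty$ with $(\log n)^K\le L\le n^{K'}$. Here $K$ is a sufficiently large constant depending on the forces and on $\bar P$, and $K'$ is arbitrary but fixed.*

On the unit torus, this includes every interaction range $N^{-\theta}$ with $0<\theta<1/2$.

Assumptions 2.1–2.3 are in force throughout Sections 3 and 4, and $n$ is large. The constants $c,C>0$ do not depend on $n$ or $L$. We denote the supremum norm by $\|\cdot\|$ and use the weighted norms
$$\|u\|_{b,\gamma}=\sup_a e^{-\gamma|a-b|}|u(a)|,\qquad b\in\mathbb R^2,\quad 0\le\gamma\le\gamma_0,$$
where $\gamma_0>0$ is small compared with the decay rate of the forces.

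## 3. Formation of stripes for general tensor fields

### 3.1. Lagrangian formulation

We use the following form [15] of the Leighton–Shor matching theorem [22]. Take $N$ independent uniform points in the unit square. Outside an event of probability $O(1/N)$, there is a measurable map that pushes Lebesgue measure forward to their empirical measure and moves no point by more than $C(\log N)^{3/4}N^{-1/2}$.

After rescaling and periodic extension, $\rho_0$ is therefore the image of Lebesgue measure under a map $a\mapsto a+u_0(a)$ with
$$\|u_0\|\le n^{-1/2}t_*\le Ct_*^{3/2}E(0). \tag{3.1}$$
On this event the fluctuation $\xi=\rho_0-dx$ satisfies
$$\Big|\int\varphi\,d\xi\Big|\le\|u_0\|\int\sup_{B_1(a)}|\nabla\varphi|\,da. \tag{3.2}$$

Let $a+u_t(a)$ be the position at time $t$ of the particle starting at $a+u_0(a)$. We call $a$ a *label* of this particle. Let $Q_t(a)$ be its matrix $P$ at time $t$. Then (2.1) becomes
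$$\partial_tu=\mathcal N_Q(u):=Q\,\mathcal N_l(u)+(I-Q)\,\mathcal N_s(u),\qquad \mathcal N_\alpha(u)(a)=\int F_\alpha\big(a-b+u(a)-u(b)\big)\,db. \tag{3.3}$$
We regard $Q$ as a given measurable coefficient.

We have $\mathcal N_Q(0)=0$. Since $\int\nabla F_\alpha=0$, the linearisation at zero is
$$\mathcal A_Q=Q\mathcal A_l+(I-Q)\mathcal A_s,\qquad \mathcal A_\alpha u=-\nabla F_\alpha*u .$$
The symbol of $\mathcal A_\alpha$ is $\lambda_\alpha(|k|)\,k\otimes k/|k|^2$. Let $\mathcal R_Q=\mathcal N_Q-\mathcal A_Q$. For $r$ in a bounded range, Assumption 2.2 gives
$$\|\mathcal R_Q(u)-\mathcal R_Q(v)\|_{b,\gamma}\le Cr\|u-v\|_{b,\gamma}\qquad\text{if }\|u\|,\|v\|\le r. \tag{3.4}$$
For $Q=P_0:=e_1\otimes e_1$ we write $\mathcal N_0,\mathcal A_0,\mathcal R_0$, and we put $F_0=P_0F_l+(I-P_0)F_s$.

### 3.2. Linear growth

The operator $\mathcal A_Q$ is not self-adjoint. A singularity of the tensor field could therefore conceivably support a mode growing faster than $\lambda_*$. The next lemma excludes this.

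**Lemma 3.1.** *Let $Q_t(a)$ be symmetric and measurable with $0\le Q\le I$. Every bounded solution of $\partial_tu=\mathcal A_Qu$ satisfies*
$$\|u_t\|_{b,\gamma}\le C(1+t-t')\,e^{(\lambda_*+C\gamma)(t-t')}\|u_{t'}\|_{b,\gamma},\qquad t\ge t',$$
*with $C$ independent of $Q$, $b$ and $\gamma$.*

*Proof.* Take $t'=0$ and consider first solutions in $L^2$. The operators $B_\alpha=\lambda_*-\mathcal A_\alpha$ are bounded, self-adjoint and commute. They satisfy $B_l\ge0$ and $B_s\ge c$. With $w=e^{-\lambda_*t}u$ and $g=(B_l-B_s)w$, the equation gives
$$\dot w+B_lw=(I-Q)g,\qquad \dot w+B_sw=-Qg .$$
The scalar product of the right-hand sides is nonpositive at every point. Integrating it yields
$$\frac12\frac d{dt}\langle w,(B_l+B_s)w\rangle\le-\|\dot w\|_{L^2}^2-\langle B_lw,B_sw\rangle\le0 .$$
Hence the solution operator over any time interval of length $\tau$ has norm at most $Ce^{\lambda_*\tau}$ on $L^2$.

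Now let $u$ be bounded, and fix $t$ and $a$. Put $\gamma'=\gamma+\gamma_0/(1+t)$ and $\omega=e^{-\gamma'|\cdot-a|}$. By Young's inequality, $\omega\mathcal A_Q\omega^{-1}-\mathcal A_Q$ has norm at most $C\gamma'$ on $L^2$. Duhamel's formula and Gronwall's lemma give, for $\tau\le t$,
$$\|\omega u_\tau\|_{L^2}\le Ce^{(\lambda_*+C\gamma')\tau}\|\omega u_0\|_{L^2}\le C(1+t)e^{(\lambda_*+C\gamma)\tau}\|u_0\|_{a,\gamma}.$$
By the Cauchy–Schwarz inequality, $|\partial_\tau u_\tau(a)|\le C\|\omega u_\tau\|_{L^2}$. We integrate in $\tau$ and use $\|u_0\|_{a,\gamma}\le e^{\gamma|a-b|}\|u_0\|_{b,\gamma}$. ∎

### 3.3. Straight stripes

Next we construct the nonlinear evolution of the most unstable plane wave. Let
$$\beta_m=\frac{\lambda_l(mk_*)}{\lambda_*},\qquad h(\theta)=2\sum_{m\ge1}\frac{\beta_m}m\sin m\theta .$$
Thus $\beta_1=1$ and $\beta_m\le1$. With $g(x_1)=\int F_l(x_1,x_2)\cdot e_1\,dx_2$, a comparison of Fourier coefficients shows that
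$$h(\theta)=-\frac{2\pi}{\lambda_*}\sum_{j\in\mathbb Z}g\Big(\frac{\theta+2\pi j}{k_*}\Big). \tag{3.5}$$
In particular $h\in C^{1,1}$ and $\sum|\beta_m|<\infty$. Consider the problem
$$r\partial_r\Theta(r,\theta)=-\int_0^{2\pi}h\big(\Theta(r,\theta)-\Theta(r,\theta')\big)\frac{d\theta'}{2\pi},\qquad \Theta=\theta-2r\sin\theta+O(r^2)\ \text{ as }r\to0. \tag{3.6}$$

**Lemma 3.2.** *Problem (3.6) has a unique solution such that $\Theta-\theta$ is continuous, odd and $2\pi$-periodic in $\theta$. Each $\Theta(r,\cdot)$ is an increasing $C^1$ diffeomorphism. The function*
$$U(re^{i\theta})=\big(\Theta(r,\theta)-\theta\big)/k_*$$
*satisfies*
$$U(z)=-\tfrac2{k_*}\operatorname{Im}z+O(|z|^2),\qquad |U(z)|\le C\min(1,|z|),\qquad |\nabla U(z)|\le C(1+|z|)^C. \tag{3.7}$$
*For every $z\in\mathbb C$, the function $U(E(t)ze^{ik_*a_1})e_1$ solves $\partial_tu=\mathcal N_0(u)$.*

*Proof.* With $\sigma=\log r$, the function $w=\Theta-\theta$ solves $\partial_\sigma w=\mathcal Lw+\mathcal R(w)$. Here $\mathcal L$ is convolution with $h'$, and $\mathcal R$ satisfies (3.4) in the supremum norm. On odd functions the eigenvalues of $\mathcal L$ are the $\beta_m$. Moreover $\mathcal L$ maps $L^2$ to $C^0$, so $e^{\sigma\mathcal L}$ has norm at most $Ce^\sigma$ on $C^0$ for $\sigma\geq0$. Consequently (3.6) is equivalent to
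$$w_\sigma=-2e^\sigma\sin\theta+\int_{-\infty}^\sigma e^{(\sigma-\tau)\mathcal L}\mathcal R(w_\tau)\,d\tau .$$
For $\sigma_0$ sufficiently negative, this is a contraction for the unknown $w_\sigma+2e^\sigma\sin\theta$ on a large ball of the norm $\sup_{\sigma\le\sigma_0}e^{-2\sigma}\|\cdot\|$. The solution extends to all $\sigma$ because $h$ is Lipschitz.

The velocity field $V_r(\theta)=-\int h(\theta-\Theta(r,\theta'))\,d\theta'/2\pi$ satisfies $\|V_r\|_{C^1}\le C\min(1,r)$, since $h$ and $h'$ are Lipschitz with mean zero. The map $\Theta$ is its flow started at $\sigma=-\infty$. Hence it is a diffeomorphism, with $|\log\partial_\theta\Theta|\le C\log(1+r)$ and $|\partial_r\Theta|\le C$. It fixes $0$ and $\pi$, so $|\Theta-\theta|\le\pi$. This gives (3.7).

Finally, let $u$ be parallel to $e_1$ and depend only on $a_1$. The second component of $\mathcal N_0(u)$ vanishes, because its integrand is odd in $a_2-b_2$. By (3.5), the equation for the first component is (3.6) with $\theta=k_*a_1+\arg z$ and $r=E(t)|z|$. ∎

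### 3.4. The random amplitude

For orthonormal $l,s$ define the Gabor kernel
$$\Gamma_l(a)=p_l(a)e^{ik_*l\cdot a},\qquad p_l(a)=\frac1{4\pi Dt_*}\exp\Big(-\frac{(l\cdot a)^2}{4D_lt_*}-\frac{(s\cdot a)^2}{4D_st_*}\Big),$$
and put
$$\Psi(x)=e^{\lambda_*t_*}\,(\Gamma_{l(x)}*\xi)(x). \tag{3.8}$$
Replacing $l$ by $-l$ conjugates $\Psi$, and $U(\bar z)=-U(z)$. So the vector $U(E\Psi)\,l$ does not depend on the sign of $l$.

We call $x_0$ *regular* if $\operatorname{dist}(x_0,\Sigma)\ge L/t_*$. All but a fraction $O(t_*^{-2})$ of the torus is regular. Given a regular point, we use Cartesian coordinates with $x_0=0$ and $l(x_0)=e_1$, and we choose $l$ continuously near $x_0$. We define
$$Z(a)=e^{\lambda_*t_*}\int p_{e_1}(a-b)\,e^{-ik_*b_1}\,d\xi(b).$$
For $|x|\le t_*$ we have $|l(x)-e_1|\le Ct_*^2/L$ by (2.2). On the event (3.1), estimate (3.2) then gives
$$|\Psi(x)-Z(x)e^{ik_*x_1}|\le Ct_*^4/L\le1/t_*,\qquad |x|\le t_*. \tag{3.9}$$

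Let $\delta=t_*^{-10}$ and define $t_0$ by $E(t_0)=\delta$, so that $t_*-t_0=10M/\lambda_*$. Let $v$ solve
$$\partial_tv=\mathcal A_0v+F_0*\xi,\qquad v_0=0 .$$

**Lemma 3.3.** *Let $R$ be a fixed power of $t_*$. With probability at least $1-t_*^{-3}$, the bound (3.1) holds and, on $B_{2R}$,*
$$|Z|\le M,\qquad|\nabla Z|\le Mt_*^{-1/2},\qquad\Big|v_{t_0}+\frac{2\delta}{k_*}\operatorname{Im}\big(Ze^{ik_*a_1}\big)e_1\Big|\le\delta Mt_*^{-1/2}. \tag{3.10}$$

*Proof.* We have $v_{t_0}=G*\xi$, where
$$G=\int_0^{t_0}e^{\tau\mathcal A_0}F_0\,d\tau,\qquad \hat G(k)=\hat F_0(k)\int_0^{t_0}e^{\tau\lambda(k)}d\tau .$$
Note that $\hat F_0(k_*e_1)=i\lambda_*e_1/k_*$ and $\hat\Gamma_{e_1}(k_*e_1+\kappa)=e^{-t_*(D_l\kappa_1^2+D_s\kappa_2^2)}$. For $k=k_*e_1+\kappa$ with $\kappa$ small, (2.3) gives
$$\Big|e^{-\lambda_*t_0}\hat G-\frac i{k_*}\hat\Gamma_{e_1}e_1\Big|\le C\big(|\kappa|+M|\kappa|^2+t_*|\kappa|^3\big)e^{-ct_*|\kappa|^2}+Ce^{-\lambda_*t_0}.$$
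The conjugate estimate holds near $-k_*e_1$. Elsewhere $\lambda\le\lambda_*-c$, and $\hat F_0\in L^2$. By Plancherel's theorem,
$$\Big\|e^{-\lambda_*t_0}G+\frac2{k_*}(\operatorname{Im}\Gamma_{e_1})e_1\Big\|_{L^2}\le\frac C{t_*}.$$

Together with (2.4), this shows that each inequality in (3.10) has the form $|\varphi*\xi|\le M$ with $\|\varphi\|_{L^2}\le C\sqrt n$. Lemma 3.1 with $\gamma=0$ gives $\|\varphi\|\le\sqrt n\,t_*^C$. With $\gamma=\gamma_0$ it gives $|\varphi(a)|\le e^{-c|a|}$ for $|a|\ge t_*^2$. Hence the periodisation of $\varphi$ obeys the same $L^2$ and supremum bounds on the torus.

For fixed $a$, the quantity $\varphi*\xi(a)$ is thus a sum of $N$ independent centred variables. They are bounded by $n^{-1/2}t_*^C$ and have total variance at most $C$. By Bernstein's inequality,
$$\mathbb P\big(|\varphi*\xi(a)|>M/2\big)\le Ce^{-cM^2}.$$
On the event (3.1), the functions $\varphi*\xi$ have Lipschitz constant at most $t_*^C$. This follows from (3.2) and from Lemma 3.1 applied to $\nabla v$. A union bound over a grid of $t_*^C=e^{CM}$ points finishes the proof. ∎

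### 3.5. An a priori bound

Near $\Sigma$, and where the initial fluctuations are unusually large, the nonlinear stage may start early. The following bound holds whatever happens there.

**Lemma 3.4.** *If $\|u_{t_0}\|\le1$, then $\|u_t\|\le Ce^{C(t-t_0)}$ for all $t\ge t_0$.*

*Proof.* Let $A(t)=\sup_x\rho_t(B_1(x))$, so that $A\le CL^2$. All velocities are bounded by $CA(t)$. Fix a large constant $R_0$ and a time $t$, and put
$$R^2=R_0^2+\int_{t_0}^tA(\tau)\,d\tau .$$
We claim that $A(t)\le CR^2$. The lemma then follows from Gronwall's lemma.

The claim is trivial if $R\ge cL$. So we may assume that the discs $B_{2R}(q)$, $q\in\Sigma$, are disjoint. Take a smooth cutoff $\zeta$ that equals one on $B_1$ and is supported in $B_2$. For $x'\in\mathbb R^2$ set
$$\Pi(x)=x-\sum_{q\in\Sigma}\zeta\Big(\frac{x-q}R\Big)(x-q),\qquad\phi(x)=\exp\Big(-\sqrt{1+|\Pi(x)-x'|^2/R^2}\Big).$$
Then $\phi$ is comparable to $e^{-|x-x'|/R}$, with $|\nabla\phi|\le C\phi/R$ and $|\nabla^2\phi|\le C\phi/R^2$. Moreover $\nabla\phi=0$ within distance $R$ of $\Sigma$. By Assumption 2.1, the fields $Y_l=P\nabla\phi$ and $Y_s=(I-P)\nabla\phi$ satisfy $|\nabla Y_\alpha|\le C\phi/R^2$.

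The forces are odd and decay exponentially. Hence, for $R_0$ large,
$$\frac d{d\tau}\int\phi\,d\rho_\tau=\frac12\sum_\alpha\iint\big(Y_\alpha(x)-Y_\alpha(y)\big)\cdot F_\alpha(x-y)\,d\rho_\tau(x)\,d\rho_\tau(y)\le\frac{CA(\tau)}{R^2}\int\phi\,d\rho_\tau .$$
By the choice of $R$ we obtain $\int\phi\,d\rho_t\le C\int\phi\,d\rho_{t_0}\le CR^2$. Since $\phi\ge c$ on $B_1(x')$ and $x'$ is arbitrary, the claim follows. ∎

### 3.6. The nonlinear stage

**Theorem 3.5.** *There is $c_0>0$ with the following property. For every regular point $x_0$, with probability at least $1-t_*^{-3}$, all particles with $|x_j(0)-x_0|\le t_*$ satisfy*
$$\Big|x_j(t)-x_j(0)-U\big(E(t)\Psi(x_j(0))\big)\,l(x_j(0))\Big|\le t_*^{-1/4}\qquad\text{for all }0\le t\le t_*+c_0\log t_* . \tag{3.11}$$
*With probability tending to one, (3.11) holds for all but $N/t_*$ of the $N$ particles.*

*Proof.* We work on the event (3.1) and take $c_0\le1$.

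*Step 1: global bounds.* As long as $t\le t_0$ and $\|u_\tau\|\le t_*^3E(\tau)$ on $[0,t]$, Lemma 3.1 and (3.4) give
$$\|u_t\|\le Ct_*^{5/2}E(t)+C\int_0^t(1+t-\tau)e^{\lambda_*(t-\tau)}t_*^6E(\tau)^2d\tau\le C\big(t_*^{5/2}+t_*^6\delta\big)E(t).$$
By continuity,
$$\|u_t\|\le t_*^3E(t),\qquad 0\le t\le t_0. \tag{3.12}$$
Lemma 3.4 now provides a constant $K_1\ge2$ such that
$$\|u_t\|\le R_1:=t_*^{K_1},\qquad 0\le t\le t_*+M .$$
We put $R_2=R_1^4$ and $K=4K_1+11$, so that $L\ge R_2t_*^{10}$. From now on we work on the event of Lemma 3.3 with $R=R_2$.

*Step 2: the linear stage.* The function $w=u-u_0-v$ vanishes at $t=0$ and solves
$$\partial_tw-\mathcal A_0w=(\mathcal A_0u_0-F_0*\xi)+\mathcal R_Q(u)+(\mathcal A_Q-\mathcal A_0)u .$$
Taylor expansion gives
$$F_0*\xi(a)=\int\big[F_0(a-b-u_0(b))-F_0(a-b)\big]db=\mathcal A_0u_0(a)+O(\|u_0\|^2).$$
By (2.2) and (3.12), the right-hand side of the equation for $w$ is therefore bounded by
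$$Ct_*^6E^2+Ct_*^4(1+|a|)E/L .$$
We apply Lemma 3.1 with $\gamma=1/t_*$ and $|b|\le2R_2$. This gives
$$|w_{t_0}(b)|\le Ct_*^6\delta^2+Ct_*^6\delta R_2/L\le C\delta t_*^{-4}.$$
Together with (3.1) and (3.10), we obtain
$$\Big|u_{t_0}+\frac{2\delta}{k_*}\operatorname{Im}\big(Ze^{ik_*a_1}\big)e_1\Big|\le2\delta Mt_*^{-1/2}\qquad\text{on }B_{2R_2}. \tag{3.13}$$

*Step 3: a truncated problem.* Let $0\le\zeta\le1$ equal one on $B_{R_2}$ and vanish outside $B_{2R_2}$, with $|\nabla\zeta|\le2/R_2$. Let $\tilde Q=Q$ on $B_{R_2}$ and $\tilde Q=P_0$ elsewhere. By (2.2), $\|\tilde Q-P_0\|\le t_*^{-8}$. Let $\tilde u$ solve
$$\partial_t\tilde u=\mathcal N_{\tilde Q}(\tilde u),\qquad\tilde u_{t_0}=\zeta u_{t_0}.$$
It exists as long as it stays bounded.

We compare $\tilde u$ simultaneously with all the exact solutions
$$\bar u^b_t(a)=U\big(E(t)\zeta(b)Z(b)e^{ik_*a_1}\big)e_1,\qquad b\in\mathbb R^2,$$
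by means of the quantity
$$y(t)=\sup_b\|\tilde u_t-\bar u_t^b\|_{b,1/M}.$$
The function $\zeta Z$ is bounded by $M$ and has Lipschitz constant at most $2Mt_*^{-1/2}$. So (3.7) and (3.13) give $y(t_0)\le CM^2t_*^{-1/2}\delta$.

Suppose that $y\le\min(1,E)$ up to some time $t\le t_*+c_0M$. Evaluating the weighted norm at $a=b$ and using (3.7), we find
$$\|\tilde u\|,\ \|\bar u^b\|\le C\min(1,ME).$$
The difference $e=\tilde u-\bar u^b$ solves
$$\partial_te-\mathcal A_0e=\mathcal R_0(\tilde u)-\mathcal R_0(\bar u^b)+(\mathcal N_{\tilde Q}-\mathcal N_0)(\tilde u).$$
By (3.4), the weighted norm of the right-hand side is at most $C\min(1,ME)(y+t_*^{-8})$. Since $t-t_0\le CM$, Lemma 3.1 with $\gamma=1/M$ yields
$$\frac{y(t)}{E(t)}\le CM^3t_*^{-1/2}+C\int_{t_0}^t(1+t-\tau)\,ME(\tau)\,\frac{y(\tau)}{E(\tau)}\,d\tau .$$
The last term is at most $CME(t)\sup_{\tau\le t}y(\tau)/E(\tau)$. It can be absorbed up to the time $t'$ at which $ME(t')$ equals a suitable small constant. Hence $y\le CM^3t_*^{-1/2}E$ up to time $t'$.

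After $t'$ we use only the boundedness of $\mathcal A_0$ in the weighted norm. Since $t_*-t'\le C\log M$, Gronwall's lemma gives
$$y(t)\le CM^3t_*^{-1/2}e^{C(t-t')}\le M^Ct_*^{-1/2+Cc_0}\le\tfrac12t_*^{-1/3},$$
provided that $c_0$ is small. We have $E\ge c/M$ after $t'$, so both estimates improve the hypothesis $y\le\min(1,E)$. By continuity, $y\le\frac12t_*^{-1/3}$ and $\|\tilde u\|\le C$ on all of $[t_0,t_*+c_0M]$.

*Step 4: removing the truncation.* Now let $e=u-\tilde u$. Both functions are bounded by $R_1$, so
$$|\mathcal N_Q(u)-\mathcal N_Q(\tilde u)|(a)\le C\int e^{-c(|a-b|-2R_1)_+}\big(|e(a)|+|e(b)|\big)\,db .$$
In the norm $\|\cdot\|_{0,1/R_1}$, this is at most $CR_1^2\|e\|_{0,1/R_1}$. The functions $e_{t_0}$ and $(\mathcal N_Q-\mathcal N_{\tilde Q})(\tilde u)$ are bounded and vanish on $B_{R_2}$. Gronwall's lemma gives
$$\|e_t\|_{0,1/R_1}\le C\exp\big(-R_1^3+CR_1^2M\big).$$
Consequently, for $t_0\le t\le t_*+c_0M$, $|a|\le2R_1$ and $|b|\le t_*$,
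$$|u_t(a)|\le C,\qquad\big|u_t(a)-U\big(E(t)Z(b)e^{ik_*a_1}\big)e_1\big|\le t_*^{-1/3}e^{|a-b|/M}. \tag{3.14}$$

*Step 5: conclusion.* Take $b=x_j(0)$, and let $a$ be a label of this particle. By (3.1) and (3.9), $|Z(b)e^{ik_*a_1}-\Psi(b)|\le2/t_*$. For $c_0$ small, (3.7) shows that $z\mapsto U(Ez)$ has Lipschitz constant at most $t_*^{1/2}$ on $\{|z|\le2M\}$. Also $|l(b)-e_1|\le1/t_*$. So (3.14) implies (3.11) for $t\ge t_0$. For $t\le t_0$, both the displacement and the term containing $U$ are $O(t_*^{-7})$.

For the last assertion, cover the regular points by $O(L^2/t_*^2)$ discs of radius $t_*$ with regular centres. On the event (3.1), each disc contains $O(nt_*^2)$ particles, and $O(N/t_*^2)$ particles start at points that are not regular. The expected number of exceptional particles on this event is thus $O(N/t_*^2)$. Markov's inequality concludes the proof. ∎

## 4. Line patterns and minutiae

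Theorem 3.5 reduces the shape of the stripes to the profile $\Theta$, which depends on $f_l$ alone. The stripes sharpen into lines under the following condition, which is verified in Section 5.

**Assumption 4.1.** *For $|\theta|<\pi$ we have $\Theta(r,\theta)\to0$ as $r\to\infty$.*

By monotonicity in $\theta$, it follows that
$$U(rz)\to-k_*^{-1}\operatorname{Arg}z\quad\text{as }r\to\infty,\ \text{locally uniformly on }\mathbb C\setminus(-\infty,0]. \tag{4.1}$$

### 4.1. Defects of a line pattern

We define defects in terms of the configuration at time $t$ alone. The ideal pattern $\nu_{l,\vartheta}$ is $2\pi/k_*$ times the length measure on the lines
$$\{y:\ k_*l\cdot y+\vartheta\in2\pi\mathbb Z\}.$$
Fix a tolerance $\eta>0$. We call $x\notin\Sigma$ a *line point* if there is a phase $\vartheta$ such that
$$\Big|\int g(y-x)\,d\rho_t(y)-\int g\,d\nu_{l(x),\vartheta}\Big|\le\eta$$
for all $1$-Lipschitz functions $g$ supported in $B_{1/\eta}$. The remaining points form the *defect set* $\mathcal D$.

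To count ridges, let $\varphi_0$ be the hat function with integral one and support $[-2\pi/k_*,2\pi/k_*]$. With $l=l(x)$ and $s=s(x)$, put
$$\psi(x)=\int\varphi_0\big(l\cdot(y-x)\big)\,\varphi_0\big(s\cdot(y-x)\big)\,e^{-ik_*l\cdot(y-x)}\,d\rho_t(y).$$
This integral equals $e^{i\vartheta}$ for the ideal pattern and $0$ for Lebesgue measure. We take $\eta$ so small that $|\psi-e^{i\vartheta}|\le1/2$ at every line point. Apart from this, $\eta$ is arbitrary.

Consider a closed curve of line points in a disc that does not meet $\Sigma$. Its *ridge count* is the winding number of $\psi$ along it. The phase passes through $2\pi\mathbb Z$ when the curve crosses a ridge, so this is the signed number of ridges crossed. A count of $\pm1$ means that the curve encloses one net ridge ending or bifurcation, that is, a minutia. We do not distinguish between the two types.

### 4.2. The Gaussian limit

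Let $\mathcal Z$ be the centred complex Gaussian field on $\mathbb R^2$ with
$$\mathbb E\,\mathcal Z(y+y')\overline{\mathcal Z(y')}=\exp\Big(-\frac{y_1^2}{8D_l}-\frac{y_2^2}{8D_s}\Big),\qquad\mathbb E\,\mathcal Z(y)\mathcal Z(y')=0. \tag{4.2}$$

**Lemma 4.2.** *Along any sequence of regular points, $Z_n(y)=Z(\sqrt{t_*}\,y)$ converges in law to $\mathcal Z$ in $C^1_{\rm loc}$. For two sequences at distance at least $t_*$ on the torus, the limits are independent. Almost surely all zeros of $\mathcal Z$ are nondegenerate. Their expected number per unit area is $1/(8\pi D)$.*

*Proof.* The variable $Z_n(y)$ is a sum of $N$ independent centred terms of size $O((nt_*)^{-1/2})$. Periodisation and centring change its covariances by $o(1)$. By (2.4),
$$\mathbb E\,Z_n(y+y')\overline{Z_n(y')}=8\pi Dt_*\,(p_{e_1}*p_{e_1})(\sqrt{t_*}\,y)+o(1),$$
and the main term is the covariance in (4.2). In $\mathbb E\,Z_n(y)Z_n(y')$ the integrand contains the factor $e^{-2ik_*b_1}$, so this expectation tends to zero. Covariances between two distant points tend to zero by the Gaussian decay of $p_l$.

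Lindeberg's theorem gives convergence of the finite-dimensional distributions. The same computation bounds the variance of every derivative of $Z_n$. Tightness follows by Sobolev embedding.

The real and imaginary parts of $\sqrt2\,\mathcal Z$ are independent smooth stationary fields of variance one. At a given point, their partial derivatives are independent of each other and of the values, with variances $1/(4D_l)$ and $1/(4D_s)$. For such a field the zeros are almost surely nondegenerate. By the Kac–Rice formula, their intensity is the density of the field at $0$ times the expected modulus of its Jacobian [1, Chapter 6]; compare [3]. A $2\times2$ matrix of independent standard Gaussians has $\mathbb E|\det|=1$. So the intensity is $(2\pi)^{-1}(4D)^{-1}$. ∎

**Theorem 4.3.** *Let Assumption 4.1 hold, and let $t=t_*+\tau_n$ with $\tau_n\to\infty$ and $\tau_n\le c_0\log t_*$.*

(i) *Ridges. The fraction of the torus occupied by $\mathcal D$ tends to zero in probability. For every $\varepsilon>0$, so does the fraction of particles that violate*
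$$\big|x_j(t)-x_j(0)+k_*^{-1}\operatorname{Arg}\Psi(x_j(0))\,l(x_j(0))\big|\le\varepsilon .$$

(ii) *Minutiae. Around any sequence of regular points, use the coordinates*
$$x=x_0+\sqrt{t_*}\,\big(y_1l(x_0)+y_2s(x_0)\big).$$
*Then the closure of $\mathcal D$ converges in law to the zero set of $\mathcal Z$, in the Fell topology of closed sets. Jointly, the ridge count along any fixed smooth closed curve converges to the winding number of $\mathcal Z$ along it. In particular, every limiting defect has ridge count $\pm1$.*

(iii) *Number of minutiae. Count the defects at resolution $r>0$ by*
$$\mathcal M(r)=\frac{\big|\{x\in[0,L)^2:\operatorname{dist}(x,\mathcal D)<r\sqrt{t_*}\}\big|}{\pi r^2t_*}.$$
*Then $L^{-2}(\log n)\,\mathcal M(r)$ converges in probability to a constant $I(r)$, and*
$$\lim_{r\to0}I(r)=\frac{\lambda_*}{4\pi\sqrt{D_lD_s}} .$$

*Proof.* Fix a regular point and work on the event used in the proof of Theorem 3.5. Let $|b|\le t_*$ and $z=Z(b)e^{ik_*b_1}$. Let $g$ be $1$-Lipschitz and supported in $B_{1/\eta}$.

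Any label $a$ with $a+u_t(a)\in B_{1/\eta}(b)$ satisfies $|a|\le2R_1$, because $\|u_t\|\le R_1$. By (3.14) it then satisfies $|a-b|\le1/\eta+C$. Using (3.14) again, we find, uniformly in $b$ and $g$,
$$\int g(y-b)\,d\rho_t(y)=\int g\big(a+U(E(t)ze^{ik_*a_1})e_1\big)\,da+o(1).$$
By Assumption 4.1 and dominated convergence, there is $r_\eta$ such that the last integral is within $\eta/2$ of $\int g\,d\nu_{e_1,\arg z}$ whenever $E(t)|z|\ge r_\eta$. Since $l(b)=e_1+o(1)$, the point $b$ is then a line point with phase $\arg z$. If instead $z=0$, the integral equals $\int g\,da$. In that case $\psi(b)=o(1)$, and $b$ is not a line point. Within $B_{t_*}$ we have thus shown that
$$\{Z=0\}\subset\mathcal D\subset\{|Z|<r_\eta e^{-\lambda_*\tau_n}\}. \tag{4.3}$$
Outside the set on the right,
$$\big|\psi(b)-e^{ik_*b_1}Z(b)/|Z(b)|\big|\le1/2. \tag{4.4}$$

By Lemma 4.2, $Z(0)$ converges in law to a nondegenerate complex Gaussian. So (4.3) gives $\mathbb P(x_0\in\mathcal D)\to0$, uniformly over regular points. Integration over $x_0$ proves the first claim of (i).

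The fraction of particles with a given property equals the fraction of their labels. For the particle with label $x_0$, (3.9) and (3.10) give $\Psi(x_j(0))=Z(0)+o(1)$. With probability arbitrarily close to one, this value lies in a fixed compact subset of $\mathbb C\setminus(-\infty,0]$. The second claim of (i) follows from (3.11) and (4.1), again by integration over $x_0$.

For (ii), Skorokhod's representation allows us to assume that $Z_n\to\mathcal Z$ almost surely in $C^1_{\rm loc}$. Each zero of $\mathcal Z$ is nondegenerate and is therefore a limit of zeros of $Z_n$. On a compact set without zeros of $\mathcal Z$, the functions $|Z_n|$ are eventually bounded below. Hence both outer sets in (4.3) converge to $\mathcal Z^{-1}(0)$, and (4.3) holds with probability tending to one.

A fixed smooth curve almost surely contains no zero. The factor $e^{ik_*b_1}$ has winding number zero, so (4.4) identifies the ridge count with the winding number of $Z_n$. This converges to the winding number of $\mathcal Z$. A nondegenerate zero has index $\pm1$.

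For (iii), put $q(r)=\mathbb P(\operatorname{dist}(0,\mathcal Z^{-1}(0))<r)$. By (4.3) and Lemma 4.2, the event $\operatorname{dist}(x_0,\mathcal D)<r\sqrt{t_*}$ has probability $q(r)+o(1)$ at every regular point. For two distant regular points, the joint probability is $q(r)^2+o(1)$. Chebyshev's inequality gives
$$\pi r^2t_*L^{-2}\mathcal M(r)\to q(r)\qquad\text{in probability.}$$

By stationarity, $q(r)$ is the expected area of the $r$-neighbourhood of $\mathcal Z^{-1}(0)$ within the unit square. Divided by $\pi r^2$, this area tends almost surely to the number of zeros in the square as $r\to0$. It is dominated by the number of zeros in a larger square. Hence $q(r)/(\pi r^2)\to1/(8\pi D)$. It remains to use $\log n\sim2\lambda_*t_*$. ∎

## 5. Collapse to lines for particular force coefficients

### 5.1. A sufficient condition

We show that Assumption 4.1 holds when the higher harmonics of $h$ are moderately small. The main tool is the Lebedev–Milin inequality [24]. It states that every smooth real periodic function $\phi$ with mean zero and Fourier coefficients $\hat\phi_m$ satisfies
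$$\log\int_0^{2\pi}e^\phi\,\frac{d\theta}{2\pi}\le\sum_{m\ge1}m|\hat\phi_m|^2 .$$
A constrained form of it is applied to equilibria of mean-field models on the circle in [23]. Here we use it along a trajectory.

**Proposition 5.1.** *Assumption 4.1 holds if*
$$0\le\beta_2\le0.36,\qquad m\beta_m\le2\beta_2\ \ (m\ge3),\qquad\sum_{m\ge3}|\beta_m|\le0.45,\qquad|\beta_3|+\sum_{m\ge3}|\beta_{m+1}-\beta_m|\le0.16. \tag{5.1}$$

*Proof.* A dot denotes the derivative in $\sigma=\log r$. Let $\mu=\varrho\,d\theta/2\pi$ be the image of $d\theta/2\pi$ under $\Theta(r,\cdot)$. Put
$$c_m=\int\cos m\theta\,d\mu,\qquad H=\int\log\varrho\,d\mu .$$
The measure $\mu$ is even. It is transported by the velocity $V=-2W\sin\theta$, where
$$W(\theta)=\sum_{m\ge1}\beta_mc_m\frac{\sin m\theta}{m\sin\theta}.$$
From $\dot H=-\int V'd\mu$ and $\dot c_1=-\int V\sin\theta\,d\mu$ we get
$$\dot H=2\sum_{m\ge1}\beta_mc_m^2,\qquad\dot c_1=c_1-J,\qquad J=\sum_{m\ge1}\Big(\frac{\beta_m}m-\frac{\beta_{m+1}}{m+1}\Big)c_mc_{m+1}. \tag{5.2}$$

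Jensen's inequality gives $H\ge\int\phi\,d\mu-\log\int e^\phi d\theta/2\pi$. Apply this to the partial sums of $2\sum m^{-1}c_m\cos m\theta$. The Lebedev–Milin inequality then yields $H\ge\sum c_m^2/m$. We may therefore define $z\ge0$ by
$$z^2=2(H-c_1^2)\ge\sum_{m\ge2}y_m^2,\qquad y_m=\sqrt{2/m}\,|c_m| .$$

*Step 1: two differential inequalities.* Put $\tilde\beta_2=0$ and $\tilde\beta_m=\beta_m$ for $m\ge3$. Then
$$J=\Big(1-\frac{\beta_2}2\Big)c_1c_2+\frac{\beta_2}2c_2c_3+\tilde J,\qquad\tilde J=\sum_{m\ge2}\Big(\frac{\tilde\beta_m}m-\frac{\tilde\beta_{m+1}}{m+1}\Big)c_mc_{m+1}. \tag{5.3}$$
By the last condition in (5.1), all $\tilde\beta_m$ lie in an interval of length $0.08$ containing zero. The $m$th coefficient in $\tilde J$ is thus at most $0.08/m$ in modulus. Hence
$$|\tilde J|\le0.04\sqrt{3/2}\,\sum_{m\ge2} y_my_{m+1}\le0.05z^2 .$$

Suppose that $z\le c_1$. The first two terms of (5.3) are then bounded by
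$$c_1\Big[\Big(1-\frac{\beta_2}2\Big)y_2+\sqrt{\tfrac38}\,\beta_2y_3\Big]\le c_1z\sqrt{1-\beta_2+\tfrac58\beta_2^2}\le c_1z\Big(1-\frac5{12}\beta_2\Big).$$
The last inequality holds at $\beta_2=0$ and at $\beta_2=0.36$, and in between by convexity. Put $q=1.05-5\beta_2/12$ and $d=2\beta_2$. Then $|J|\le qc_1z$. By (5.2),
$$z\dot z=\sum_{m\ge2}m\beta_my_m^2+2c_1J .$$
So, as long as $z\le c_1$,
$$\dot c_1\ge c_1(1-qz),\qquad\dot z\le dz+2qc_1^2\quad\text{wherever }z>0. \tag{5.4}$$

*Step 2: $c_1$ reaches $1/2$ while $|c_2|<1/2$.* As $r\to0$ we have $c_1=r+O(r^2)$, and $c_m=O(r^2)$ for each $m\ge2$. Also $|c_m|\le Cr$ uniformly in $m$, because $\varrho=1+O(r)$. By (5.2) and dominated convergence, $H=r^2(1+o(1))$, and so $z=o(r)$. Hence (5.4) applies for small $r$. Since $d<1$, integration from $\sigma=-\infty$ gives
$$z\le\frac{2q}{2-d}\,r^2(1+o(1)).$$

Let $g(z)=0.7z-0.4z^2$. On $[0,1/2]$ this function is increasing and at least $z^2$, and $g(1/2)=1/4$. Because $2-d-1.4q\ge0.02$, the inequalities
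$$0<c_1<\tfrac12,\qquad z<\tfrac12,\qquad g(z)<c_1^2$$
hold for small $r$. While they hold, we have $z\le c_1$ and $\dot c_1\ge0.47c_1$. So one of them fails at a first finite time.

Suppose that $g(z)=c_1^2$ at that time. Then $0<z\le c_1\le1/2$, and (5.4) gives
$$\frac d{d\sigma}\big(c_1^2-g(z)\big)\ge z\Big[0.7(2-d-1.4q)+(0.8d+0.28q-0.8)z+0.16qz^2\Big].$$
The bracket is affine in $\beta_2$. At $\beta_2=0$ and $\beta_2=0.36$ it equals, respectively,
$$0.371-0.506z+0.168z^2\qquad\text{and}\qquad0.014+0.028z+0.144z^2 .$$
Both are positive on $[0,1/2]$. This contradicts the positivity of $c_1^2-g(z)$ at earlier times. Therefore $g(z)<c_1^2\le1/4$ at that time. It follows that $|c_2|\le z<1/2$ and $c_1=1/2$.

*Step 3: an invariant region.* By Step 2, the trajectory reaches the region
$$\mathcal K=\big\{c_1\ge\tfrac12,\ \ c_1-\tfrac14c_2\ge\tfrac38\big\}.$$
We claim that $W\ge0.04$ on $(0,\pi)$ whenever $(c_1,c_2)\in\mathcal K$ and $c_2\ge0$. For $\theta\le\pi/2$ this follows from
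$$W\ge c_1+\beta_2c_2\cos\theta-0.45 .$$

For $\theta>\pi/2$, let $B(\omega)=\sum_{m\ge3}\beta_m\cos m\omega$. Summation by parts and (5.1) give
$$B(\omega)\le\min\Big(0.45,\frac{0.08}{|\sin(\omega/2)|}\Big)\le0.48-0.4\sin^2\frac\omega2=0.28+0.2\cos\omega .$$
The second inequality is immediate when $|\sin(\omega/2)|\le1/4$. Otherwise it follows from the convexity of $0.08/x+0.4x^2$ on $[1/4,1]$.

With $\theta=\pi-\phi$, the terms $m\ge3$ of $W$ add up to
$$-\frac1{2\sin\phi}\int\!\!\int_{-\phi}^{\phi}B(\pi-\theta'+\omega)\,d\omega\,d\mu(\theta')\ge0.2c_1-0.28\frac\phi{\sin\phi}.$$
For $0<\phi\le\pi/2$ we have $\phi/\sin\phi\le2/(1+\cos\phi)\le2-\cos\phi$. Thus
$$W\ge1.2c_1-0.36c_2\cos\phi-0.28(2-\cos\phi).$$
The right-hand side is affine in $\cos\phi$. In $\mathcal K$ it is at least $0.04$ at $\cos\phi=0$, and at least $0.17-0.06c_2\ge0.11$ at $\cos\phi=1$. This proves the claim.

In the part of $\mathcal K$ where $c_2\ge0$, we conclude that
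$$\dot c_1=2\int W\sin^2\theta\,d\mu>0,\qquad\dot c_1-\tfrac14\dot c_2=2\int W\sin^2\theta\,(1-\cos\theta)\,d\mu>0 .$$
In the part where $c_2\le0$, (5.3) gives $J\le0.18+\frac23\cdot0.45$, and so $\dot c_1\ge0.02$. The side $c_1-c_2/4=3/8$ of $\mathcal K$ lies in $\{c_2\ge1/2\}$. Hence the trajectory stays in $\mathcal K$, and $c_1$ increases.

Since $c_1\le1$, the total time spent in $\{c_2\le0\}$ is finite. The function $W$ is bounded, and for $0<\theta<\pi$ we have
$$\frac d{d\sigma}\log\tan\frac\Theta2=-2W(\Theta).$$
It follows that $\Theta\to0$. ∎

### 5.2. Kücken–Champod model

In the Kücken–Champod model, $f_l=f_R+f_A$ and $f_s=f_R+\chi f_A$. With the parameters of [7, 9], and without cutoff,
$$f_R(r)=(270r^2+0.1)e^{-100r},\qquad f_A(r)=-35re^{-95r}.$$
Taking $1/100$ as the unit of length, these become
$$f_R(r)=(0.027r^2+0.1)e^{-r},\qquad f_A(r)=-0.35re^{-0.95r}. \tag{5.5}$$

**Theorem 5.2.** *For the forces (5.5) and every $\chi\in[0,1)$, Assumptions 2.2 and 4.1 hold, with $0.34<k_*^2<0.345$. Hence Theorems 3.5 and 4.3 apply to the Kücken–Champod model for every tensor field satisfying Assumption 2.1.*

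*Proof.* The forces are $C^{1,1}$ and decay exponentially. We have $\lambda_\alpha(k)=k\hat f_\alpha'(k)$, where $\hat f_\alpha$ is the planar Fourier transform. The transform of $e^{-a|x|}$ is $2\pi a(a^2+k^2)^{-3/2}$. Differentiating it in $a$ and $k$, and writing $u=k^2$, we find
$$\lambda_l=2\pi\Lambda,\qquad\Lambda=\Lambda_A+\Lambda_R,\qquad\lambda_s=2\pi\big(\chi\Lambda+(1-\chi)\Lambda_R\big),$$
where
$$\Lambda_A(u)=\frac{1.05\,u\,(3.61-u)}{(0.9025+u)^{7/2}},\qquad\Lambda_R(u)=-\frac{u\,(0.3u^2-0.615u+1.92)}{(1+u)^{9/2}} .$$
The quadratic in $\Lambda_R$ has no real root, so $\Lambda_R\le0$. Therefore $\lambda_s\le\chi\max\lambda_l$, and $\Lambda<0$ on $[3.61,\infty)$.

*The maximum.* We have $\Lambda_A'=1.05\,p_A\,(0.9025+u)^{-9/2}$ and $\Lambda_R'=-p_R\,(1+u)^{-11/2}$, with
$$p_A=3.258025-10.83u+1.5u^2,\qquad p_R=1.92-7.95u+2.4375u^2-0.45u^3 .$$
Thus $(1+u)^{11/2}\Lambda'=\omega p_A-p_R$, where
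$$\omega=1.05(1+u)^{11/2}(0.9025+u)^{-9/2}$$
is increasing and at least one. The roots of $p_A$ are $u_1\in(0.31,0.32)$ and $u_2\in(6.9,7)$. Let
$$p=p_A-p_R=1.338025-2.88u-0.9375u^2+0.45u^3 .$$
Then $p'<0$ on $[0,1]$ and $p(0.32)>0$. On $[1,3.61]$ the function $p$ is convex and negative at both ends. We deduce the following.

* On $[0,u_1]$ we have $\omega p_A-p_R\ge p>0$.
* On $[u_1,1]$ we have $(\omega p_A-p_R)'\le p'<0$.
* On $[1,3.61]$ we have $\omega p_A-p_R\le p<0$.

So $\Lambda$ has exactly one critical point $u_*$ in $(0,3.61)$. It is a nondegenerate, positive global maximum. This proves Assumption 2.2. Since $\Lambda'(0.34)>0.004$ and $\Lambda'(0.345)<-0.008$, we have $0.34<u_*<0.345$.

*The harmonics.* We have $\beta_m=\Lambda(m^2u_*)/\Lambda(u_*)$. The explicit formulas give the following values, with errors below $10^{-4}$.

| $u$ | $0.34$ | $1.36$ | $1.38$ | $3.06$ | $3.105$ | $8.5$ |
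|---|---|---|---|---|---|---|
| $\Lambda(u)$ | $0.3870$ | $0.1377$ | $0.1341$ | $-0.0016$ | $-0.0029$ | $-0.0233$ |

In particular $\Lambda(u_*)>0.386$. Since $\Lambda$ decreases on $[u_*,3.61]$, we obtain
$$0<\beta_2<0.36,\qquad-0.01<\beta_3<0 .$$

For $m\ge4$ we have $\beta_m<0$. The polynomial $p_R$ is decreasing and negative at $1$, so $\Lambda_R$ increases on $[1,\infty)$. The function $\Lambda_A$ decreases on $[u_1,u_2]$ and increases afterwards. Hence
$$\Lambda(16u_*)\ge\Lambda_A(5.52)+\Lambda_R(5.44)>-0.0166-0.0094,$$
and $|\beta_4|<0.07$. Moreover $\Lambda$ increases on $[7,\infty)$. So $|\beta_m|$ decreases for $m\ge5$, and the table gives $|\beta_5|<0.07$. It follows that
$$|\beta_3|+\sum_{m\ge3}|\beta_{m+1}-\beta_m|\le2|\beta_3|+2\max(|\beta_4|,|\beta_5|)<0.16 .$$

Finally, $|\Lambda(u)|\le1.35u^{-3/2}$ for $u\ge3.61$. This gives $|\beta_m|\le18m^{-3}$ for $m\ge4$, and
$$\sum_{m\ge3}|\beta_m|\le0.01+3\cdot0.07+18\int_{6.5}^\infty x^{-3}dx<0.45 .$$
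All conditions in (5.1) hold, and Proposition 5.1 gives Assumption 4.1. ∎

### 5.3. Summary

Table 1 lists the features of the pattern that emerges from random initial data under Assumptions 2.1–2.3 and 4.1. For the Kücken–Champod forces the ridge distance lies between $10.69$ and $10.78$, which is about $0.107$ in the units of [9].

| Feature | Result | Reference |
|---|---|---|
| Time of formation | $t_*$, where $e^{2\lambda_*t_*}=8\pi\sqrt{D_lD_s}\,nt_*$ | Theorem 3.5 |
| Direction of the ridges | $s(x)$ | Theorem 4.3 (i) |
| Distance between ridges | $2\pi/k_*$ | Theorem 4.3 (i) |
| Position of the ridges | $\operatorname{Arg}\Psi=0$ | Theorem 4.3 (i) |
| Minutiae | zeros of $\mathcal Z$, on the scale $\sqrt{t_*}$ | Theorem 4.3 (ii) |
| Minutiae per unit area | $\lambda_*/(4\pi\sqrt{D_lD_s}\,\log n)$ | Theorem 4.3 (iii) |

*Table 1. The pattern generated by (2.1) as $n\to\infty$.*
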